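\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hmargin=2cm,paper=a4paper]{geometry}

\title{A Short Proof of the Scaling Limit\\ of the Semi-Degenerate Line Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
The line model is a random walk on $\mathbb{Z}^2$ whose jump rates are constant
along each line of the lattice. When the vertical rates are integrable and the
horizontal ones are stable, Deuschel and Elad Altman obtained its quenched scaling
limit, a planar Brownian motion with one coordinate run on a Kesten-Spitzer clock.
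We give a short proof of their theorem. The walk consists of two independent simple
random walks whose clocks solve a separable differential equation. Solving this
equation, and embedding each simple random walk in a Brownian motion, reduces the
theorem to an elementary one-dimensional mixing estimate. The same estimate rules
out explosion.
\end{abstract}

\section{Introduction}

\subsection{The problem and the method}

Given two functions $H,V:\mathbb{Z}\to(0,\infty)$, the line model is the
continuous-time random walk $X=(X_1,X_2)$ on $\mathbb{Z}^2$, started from $0$, with
jumps
\begin{equation}\label{eq:rates}
x\to x\pm e_1\quad\text{at rate }H(x_2),\qquad\qquad
x\to x\pm e_2\quad\text{at rate }V(x_1).
\end{equation}
For constant $V$ and heavy-tailed $H$, it appears in \cite{ADS} as an example of
anomalous heat kernel behaviour, and it is studied in detail in \cite{DF1,DF2}. In
that case $X_2$ is a simple random walk, and $X_1$ is an independent one run on the
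clock $\int_0^tH(X_2(s))\,ds$. This clock is a random walk in random scenery in the
sense of Kesten and Spitzer \cite{KS}. When $V$ is not constant, each coordinate
drives the other.

Deuschel and Elad Altman \cite[Theorem 4.3]{DE} treat the case where the $V(k)$ are
i.i.d., integrable and bounded below, and the $H(k)$ are the increments of a stable
subordinator $\mathcal{H}$ of index $\alpha\in(0,1)$. They rescale the environment
along with the walk and obtain, for almost every environment, the limit
\[
(B_1\circ\Delta,\,B_2),\qquad
\Delta(t)=\int_{\mathbb{R}}L^{B_2}(t,x)\,d\mathcal{H}(x),
\]
where $B_1,B_2$ are independent Brownian motions and $L^{B_2}$ is the occupation
density of $B_2$. Their proof establishes tightness of discrete local times and
uniform integrability of the rescaled walk. It then passes to the limit in a
martingale problem, and identifies the limit by a Girsanov argument.

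We prove the same result, Theorem \ref{thm:main} below, without any of these steps.
Write $X=(S_1\circ a,S_2\circ b)$, where $S_1,S_2$ are independent simple random
walks and
\[
a'=H(S_2(b)),\qquad b'=V(S_1(a)).
\]
The variables separate:
\begin{equation}\label{eq:intro}
\int_0^{a(t)}V(S_1(r))\,dr=\int_0^{b(t)}H(S_2(r))\,dr .
\end{equation}
Each side is an additive functional of a single simple random walk. Once the two
walks are embedded in two Brownian motions, both functionals converge almost surely,
by continuity of Brownian local time. It then remains only to show that $b$ is
asymptotically linear, which is a second moment computation.

In \cite{DE} the linear growth of $b$ is deduced from the ergodic theorem for the
environment seen from the walker. That theorem concerns a fixed environment, whereas
the horizontal rates here change with the scaling parameter. We use instead a mixing
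estimate, Lemma \ref{lem:mix}, in which the horizontal rates do not appear.

Several ingredients come from earlier work. Representing a Markov process by
independent processes on coupled clocks goes back to Kurtz \cite{Kurtz}, and for
constant $V$ our representation is the one used in \cite{DF1}. The clock $b$ is the
time change of \cite{DE}, and a form of \eqref{eq:intro} occurs in the proof of
Lemma 4.6 there. What we add is to use it together with the independence of $S_1$
and $S_2$, so as to solve for the whole walk. The embedding is Stone's \cite{Stone},
and it is a standard tool for trap models \cite{FIN,BC}. Lemma \ref{lem:mix} concerns
a Bouchaud trap model with finite mean, for which quantitative results can be found
in \cite{ACK}. Its proof controls a heat flow pointwise by its energy, as is usual
for local limit theorems, see e.g.\ \cite{CH}.

\subsection{Outline of the article}

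Section 2 sets up the environment and solves the equation for the clocks. Section 3
proves the mixing estimate and deduces non-explosion. Section 4 states and proves the
scaling limit. The Appendix contains the embedding, with its proof, and three
elementary facts on uniform convergence.

\subsection{Notations}

A \emph{simple random walk} starts from $0$ and jumps to each of its two neighbours
in $\mathbb{Z}$ at rate $1$. For a Brownian motion $B$ we write $L^B$ for its jointly
continuous occupation density, so that
$\int_0^tf(B(s))\,ds=\int f(x)L^B(t,x)\,dx$, see \cite[Chap.~VI]{RY}. The Dirac mass
at $x$ is $\boldsymbol{\delta}_x$. The space $C$ of continuous real functions on
$[0,\infty)$ carries the topology of locally uniform convergence, and
$D([0,\infty),\mathbb{R}^2)$ carries the Skorohod topology.

\section{The model}

\subsection{The environment}

Our hypotheses are those of \cite[Assumption 4.1]{DE}.

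\begin{assumption}\label{ass}
The variables $V(k)$, $k\in\mathbb{Z}$, are i.i.d.\ with mean $m<\infty$, and
$V(k)\geq c$ for a constant $c>0$. The process $(\mathcal{H}(x))_{x\in\mathbb{R}}$ is
a two-sided stable subordinator of index $\alpha\in(0,1)$, independent of $V$.
\end{assumption}

Almost surely, $\mathcal{H}$ is finite and strictly increasing, and
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\frac1n\sum_{k=1}^nV(k)=\lim_{n\to\infty}\frac1n\sum_{k=1}^nV(-k)=m .
\end{equation}
\textbf{We fix such a realisation of $(\mathcal{H},V)$ for the rest of the article.}
The symbols $P$ and $E$ refer to the remaining randomness, so all statements are
quenched.

\subsection{Separation of the clocks}

Until the end of Section 3, $H:\mathbb{Z}\to(0,\infty)$ is an arbitrary function. Let
$S_1,S_2$ be independent simple random walks, and define
\[
F(u)=\int_0^uV(S_1(r))\,dr,\qquad G(u)=\int_0^uH(S_2(r))\,dr,\qquad
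Z=S_1\circ F^{-1},
\]
\[
K(u)=\int_0^u\frac{dr}{V(Z(G(r)))} .
\]
The process $Z$ is obtained from $S_1$ by multiplying every holding time at $x$ by
$V(x)$. It is thus the Markov chain on $\mathbb{Z}$ which jumps from $x$ to each
neighbour at rate $1/V(x)$. Its law does not involve $H$, and \emph{it is independent
of $G$}.

\begin{lemma}\label{lem:rep}
Set $\zeta=K(\infty)$ and, on $[0,\zeta)$,
\begin{equation}\label{eq:rep}
b=K^{-1},\qquad a=F^{-1}\circ G\circ b,\qquad X=(S_1\circ a,\,S_2\circ b).
\end{equation}
Then $X$ is the walk with rates \eqref{eq:rates}, its explosion time is $\zeta$, and
$a(t)=\int_0^tH(X_2(s))\,ds$.
\end{lemma}

\begin{proof}
We construct the walk first and then check the formulas. Starting from $a(0)=b(0)=0$,
solve
\[
a'=H(S_2(b)),\qquad b'=V(S_1(a))
\]
from one jump of $X:=(S_1\circ a,S_2\circ b)$ to the next, up to the limit $\zeta$ of
the jump times. The solution is piecewise linear, and derivatives are taken from the
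right. Suppose that $X$ has just arrived at $x$. By lack of memory, given the past,
the residual holding times of $S_1$ and $S_2$ are independent exponential variables
of rate $2$, and their next steps are independent fair signs. These holding times are
used up at speeds $H(x_2)$ and $V(x_1)$. Hence $X$ has the rates \eqref{eq:rates}.

Both $F\circ a$ and $G\circ b$ vanish at $0$ and have derivative $V(X_1)H(X_2)$, so
$F\circ a=G\circ b$. Therefore $Z\circ G\circ b=S_1\circ a=X_1$. This gives
$(K\circ b)'=b'/V(X_1)=1$, that is, $K(b(t))=t$ for $t<\zeta$.

It remains to see that $b(t)\to\infty$ as $t\uparrow\zeta$. If $\zeta=\infty$, this
follows from $b'\geq c$. If $\zeta<\infty$, infinitely many jumps occur before
$\zeta$, so $a+b\to\infty$, and $ca\leq F\circ a=G\circ b$ forces $b\to\infty$.
\end{proof}

\section{Non-explosion}

\begin{proposition}\label{prop:cons}
For every $H:\mathbb{Z}\to(0,\infty)$, we have $\zeta=\infty$ almost surely.
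\end{proposition}

Both this proposition and the scaling limit rest on the next lemma. Let
$(Q_t)_{t\geq0}$ be the semigroup of $Z$, and set
\[
g(x)=\frac1{V(x)}-\frac1m,\qquad\text{so that}\qquad |g|\leq\frac1c .
\]

\begin{lemma}\label{lem:mix}
For every $R>0$,
\[
\lim_{t\to\infty}\ \sup_{0\leq s\leq Rt}E\big|Q_tg(Z(s))\big|=0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
Condition on $S_2$. Then $G$ is deterministic, and $G(\infty)=\infty$ by recurrence.
By Lemma \ref{lem:mix} and the Markov property, $E[\mathbf{1}_\Lambda\,g(Z(t))]\to0$
as $t\to\infty$ for every event $\Lambda$ determined by $Z$ on a bounded time
interval. As $g$ is bounded, this extends by approximation to all
$\Lambda\in\sigma(Z)$. For $M<\infty$ and $\Lambda=\{\zeta\leq M\}$ we have
\[
M\geq E[\mathbf{1}_\Lambda\,\zeta]
=\int_0^\infty\Big(\frac{P(\Lambda)}m+E\big[\mathbf{1}_\Lambda\,g(Z(G(r)))\big]\Big)\,dr .
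\]
The integrand is non-negative and tends to $P(\Lambda)/m$, so $P(\Lambda)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
Fix $M\geq1$, and let $n=\lceil M\sqrt t\,\rceil$ and $h=g\,\mathbf{1}_{[-n,n]}$.
Since $Z$ makes symmetric unit steps at total rate at most $2/c$, we have
$E[Z(r)^2]\leq2r/c$. For $s\leq Rt$, the Markov property and Chebyshev's inequality
give
\[
E\big|Q_tg(Z(s))\big|\leq\|Q_th\|_\infty+\frac1c\,P\big(|Z(s+t)|>n\big)
\leq\|Q_th\|_\infty+\frac{2(R+1)}{c^2M^2}.
\]
As $M$ is arbitrary, it suffices to show that $\|Q_th\|_\infty\to0$ for fixed $M$.

Put $\varphi=Q_th$ and $\psi=Q_{2t}h$. The generator of $Z$ is bounded and
self-adjoint for the inner product $\langle f_1,f_2\rangle=\sum_xf_1(x)f_2(x)V(x)$,
and its Dirichlet form is $\mathcal{E}(f)=\sum_x(f(x+1)-f(x))^2$. By \eqref{eq:lln},
$\langle h,h\rangle=O(n)$. Since $\lambda e^{-2\lambda t}\leq1/t$ for
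$\lambda\geq0$, the spectral theorem yields
\begin{equation}\label{eq:energy}
\mathcal{E}(\psi)\leq\mathcal{E}(\varphi)\leq\frac{\langle h,h\rangle}{t}=O(1/n).
\end{equation}
Again by \eqref{eq:lln}, the partial sums of $gV=1-V/m$ satisfy
\[
\theta_n:=\max_{|x|\leq n}\Big|\sum_{k=-n}^x\Big(1-\frac{V(k)}m\Big)\Big|=o(n).
\]
Summation by parts, the bound $|\psi|\leq1/c$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:mass}
\langle\varphi,\varphi\rangle=\langle h,\psi\rangle
=\sum_{|x|\leq n}\Big(1-\frac{V(x)}m\Big)\psi(x)
\leq\theta_n\Big(\frac1c+\sqrt{2n\,\mathcal{E}(\psi)}\Big)=o(n).
\end{equation}
Finally $\sum_x\varphi(x)^2\leq\langle\varphi,\varphi\rangle/c$, so $\varphi$ vanishes
at infinity, and by \eqref{eq:energy} and \eqref{eq:mass},
\[
\|\varphi\|_\infty^2\leq\sum_x\big|\varphi(x+1)^2-\varphi(x)^2\big|
\leq2\sqrt{\langle\varphi,\varphi\rangle\,\mathcal{E}(\varphi)/c}=o(1).\qedhere
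\]
\end{proof}

\section{Scaling limit}

\subsection{The result}

Let $\delta=\frac12(1+\frac1\alpha)$. For $T>0$, let $X^T$ be the walk
\eqref{eq:rates} with vertical rates $V$ and horizontal rates
\[
H^{(T)}(k)=T^{\frac1{2\alpha}}\Big(\mathcal{H}\Big(\frac{k+1}{\sqrt T}\Big)
-\mathcal{H}\Big(\frac k{\sqrt T}\Big)\Big),\qquad k\in\mathbb{Z}.
\]
By Proposition \ref{prop:cons}, none of these walks explodes. Write $N=T^{\delta/2}$
and
\[
X^{(T)}(t)=\Big(\frac{X_1^T(Tt)}{N},\frac{X_2^T(Tt)}{\sqrt T}\Big),\qquad
A^{(T)}(t)=\frac1{N^2}\int_0^{Tt}H^{(T)}(X_2^T(s))\,ds .
\]

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for almost every $(\mathcal{H},V)$, we have the
convergence in law in $D([0,\infty),\mathbb{R}^2)\times C$
\[
\big(X^{(T)},A^{(T)}\big)\underset{T\to\infty}{\Longrightarrow}
\big((B_1\circ\Delta,B_2),\,\Delta\big),\qquad
\Delta(t)=\int_{\mathbb{R}}L^{B_2}(t,x)\,d\mathcal{H}(x).
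\]
Here $B_1$ and $B_2$ are independent Brownian motions started from $0$, with variances
$2t$ and $2mt$ at time $t$.
\end{theorem}

\begin{remark}
This is Theorem 4.3 of \cite{DE}, in the joint form of Remark 4.10 there. That paper
takes $m=1$ in its statement and proofs. The display defining $X^{(T)}$ just before
its Remark 4.2 divides by $T^\delta$ and $T$. The intended factors, used in its
introduction and proofs, are $T^{\delta/2}$ and $T^{1/2}$, as above.
\end{remark}

For the proof we let $T\to\infty$ along an arbitrary sequence. It is enough to
establish the convergence along a subsequence.

\subsection{The two independent walks}

Let $W_1,W_2$ be independent Brownian motions of variance $2t$. For each $T$, let
$S_1$ be the simple random walk embedded in $W_1$ at scale $n=N$, and $S_2$ the one
embedded in $W_2$ at scale $n=\sqrt T$, as in Lemma \ref{lem:embed}. Build $X^T$ from
them by Lemma \ref{lem:rep}, with $H=H^{(T)}$. Leaving the dependence on $T$ implicit,
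set
\[
\bar S_1(u)=\frac{S_1(N^2u)}N,\quad\bar F(u)=\frac{F(N^2u)}{N^2},\quad
\bar S_2(u)=\frac{S_2(Tu)}{\sqrt T},\quad\bar G(u)=\frac{G(Tu)}{N^2},\quad
\bar K(u)=\frac{K(Tu)}T .
\]
In this notation \eqref{eq:rep} becomes
\begin{equation}\label{eq:scaled}
A^{(T)}=\bar F^{-1}\circ\bar G\circ\bar K^{-1},\qquad
X^{(T)}=\big(\bar S_1\circ A^{(T)},\ \bar S_2\circ\bar K^{-1}\big).
\end{equation}

By \eqref{eq:lln}, the measures $N^{-1}\sum_kV(k)\boldsymbol{\delta}_{k/N}$ converge
vaguely to $m\,dx$. By convergence of Riemann-Stieltjes sums,
\begin{equation}\label{eq:vague}
\frac{\sqrt T}{N^2}\sum_kH^{(T)}(k)\,\boldsymbol{\delta}_{k/\sqrt T}
=\sum_k\Big(\mathcal{H}\Big(\frac{k+1}{\sqrt T}\Big)
-\mathcal{H}\Big(\frac k{\sqrt T}\Big)\Big)\boldsymbol{\delta}_{k/\sqrt T}
\longrightarrow d\mathcal{H}\quad\text{vaguely}.
\end{equation}
Apply Lemma \ref{lem:embed} to $S_1$ with weights $V$, and to $S_2$ with weights
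$TN^{-2}H^{(T)}$. We obtain, almost surely and locally uniformly,
\begin{equation}\label{eq:four}
\bar S_1\to W_1,\qquad\bar S_2\to W_2,\qquad\bar F(u)\to mu,\qquad
\bar G(u)\to\Gamma(u):=\int_{\mathbb{R}}L^{W_2}(u,x)\,d\mathcal{H}(x).
\end{equation}
The continuous function $\Gamma$ is strictly increasing. Indeed, for $r<r'$ the
function $L^{W_2}(r',\cdot)-L^{W_2}(r,\cdot)$ is continuous and non-negative, with
integral $r'-r$. It is therefore positive on some interval, and $d\mathcal{H}$ charges
every interval.

\subsection{The remaining clock}

\begin{lemma}\label{lem:clock}
For every $u\geq0$, $\bar K(u)\to u/m$ in $L^2(P)$.
\end{lemma}

\begin{proof}
By the definition of $K$,
\[
\bar K(u)-\frac um=\int_0^ug\big(Z(N^2\bar G(r))\big)\,dr .
\]
Here $\bar G$ is a function of $W_2$, while $Z$ is a function of $W_1$ whose law does
not depend on $T$. Set $\kappa(s,s')=E[g(Z(s))\,g(Z(s'))]$. Conditioning on $W_2$, we
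get
\begin{equation}\label{eq:var}
E\Big[\Big(\bar K(u)-\frac um\Big)^2\Big]
=2\,E\iint_{0<r<r'<u}\kappa\big(N^2\bar G(r),N^2\bar G(r')\big)\,dr\,dr' .
\end{equation}
The Markov property gives
\[
|\kappa(s,s+t)|\leq c^{-1}E\big|Q_tg(Z(s))\big|\leq c^{-2}.
\]
For $r<r'$, take $s=N^2\bar G(r)$ and $t=N^2(\bar G(r')-\bar G(r))$. By
\eqref{eq:four}, almost surely $t\to\infty$ and
$s/t\to\Gamma(r)/(\Gamma(r')-\Gamma(r))<\infty$. So the integrand in \eqref{eq:var}
tends to $0$ by Lemma \ref{lem:mix}, and dominated convergence concludes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:clock}, there is a subsequence along which, almost surely,
$\bar K(u)\to u/m$ for all rational $u\geq0$. Insert this and \eqref{eq:four} into
\eqref{eq:scaled}. By the facts in Subsection \ref{sub:facts}, almost surely and
locally uniformly in $t$,
\[
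\bar K^{-1}(t)\to mt,\qquad A^{(T)}(t)\to\frac{\Gamma(mt)}m,\qquad
X^{(T)}(t)\to\Big(W_1\Big(\frac{\Gamma(mt)}m\Big),\,W_2(mt)\Big).
\]
Set $B_1=W_1$ and $B_2(t)=W_2(mt)$. Then $L^{B_2}(t,x)=L^{W_2}(mt,x)/m$, so that
$\Gamma(mt)/m=\Delta(t)$. Locally uniform convergence implies Skorohod convergence,
and the theorem follows.
\end{proof}

\begin{remark}
The proof uses only $V\geq c$, the averages \eqref{eq:lln}, the fact that
$N\to\infty$, and the vague convergence of the left-hand side of \eqref{eq:vague} to a
Radon measure of full support. The theorem therefore holds for any deterministic $V$,
positive rates $H^{(T)}$ and normalisation $N$ with these properties, the limiting
measure taking the place of $d\mathcal{H}$. In particular, an extension to non-stable
rates, as envisaged in \cite[Remark 4.4]{DE}, requires only this convergence of
measures.
\end{remark}

\section{Appendix}

\subsection{Embedding a simple random walk in a Brownian motion}

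The following construction is due to Stone \cite[Section 3]{Stone}.

\begin{lemma}\label{lem:embed}
Let $W$ be a Brownian motion of variance $2t$ started from $0$. There are simple
random walks $S^n$, indexed by real $n>0$ and each a function of $W$, with the
following property. Let $n\to\infty$ along a sequence, and let
$w_n:\mathbb{Z}\to(0,\infty)$ be weights such that
$\nu_n=n^{-1}\sum_kw_n(k)\boldsymbol{\delta}_{k/n}$ converges vaguely to a Radon
measure $\nu$. Then, almost surely and locally uniformly in $u$,
\[
\frac{S^n(n^2u)}n\to W(u),\qquad
\frac1{n^2}\int_0^{n^2u}w_n(S^n(r))\,dr\to\int_{\mathbb{R}}L^W(u,x)\,\nu(dx).
\]
\end{lemma}

\begin{proof}
Write $L=L^W$ and define
\[
\sigma_n(t)=\frac1n\sum_kL(t,k/n),\qquad\rho_n(u)=\inf\{t:\sigma_n(t)>u\},\qquad
S^n(n^2u)=n\,W(\rho_n(u)).
\]
Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which
$|W-W(\tau_i)|=1/n$. On $[\tau_i,\tau_{i+1}]$, the only term of $\sigma_n$ that grows
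is the one with $k=nW(\tau_i)$. Hence $S^n$ stays at this site for a time
$n^2(\sigma_n(\tau_{i+1})-\sigma_n(\tau_i))$, and then jumps by
$n(W(\tau_{i+1})-W(\tau_i))$. By the strong Markov property, these pairs are
independent copies of $(nL(\tau_1,0),\,nW(\tau_1))$. The first entry is exponential,
by the strong Markov property at the inverse local times at $0$. Its mean is
$\frac n2E|W(\tau_1)|=\frac12$, by Tanaka's formula. By symmetry, the second entry is
a fair sign independent of the first. Thus $S^n$ is a simple random walk.

By construction, the time spent by $S^n$ at $k$ before time $n^2u$ is
$nL(\rho_n(u),k/n)$. Hence
\[
\frac1{n^2}\int_0^{n^2u}w_n(S^n(r))\,dr=\int_{\mathbb{R}}L(\rho_n(u),x)\,\nu_n(dx).
\]
Since $L(t,\cdot)$ is continuous with compact support,
$\int L(t,x)\,\nu_n(dx)\to\int L(t,x)\,\nu(dx)$ for every $t$. The limit is continuous
in $t$, so the convergence is locally uniform by (i) below. The case $w_n\equiv1$
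gives $\sigma_n(t)\to\int L(t,x)\,dx=t$, whence $\rho_n(u)\to u$ by (ii). Both claims
now follow from (iii).
\end{proof}

\subsection{Three facts on uniform convergence}\label{sub:facts}

Let $f_j:[0,\infty)\to[0,\infty)$ be non-decreasing functions with $f_j(0)=0$, and let
$f$ be continuous. We have used the following elementary facts.
\begin{enumerate}
\item[(i)] If $f_j\to f$ at every rational point, then $f_j\to f$ locally uniformly.
\item[(ii)] If the $f_j$ are unbounded and $f_j(t)\to\lambda t$ for all $t$, with
$\lambda>0$, then their right-continuous inverses converge locally uniformly to
$u\mapsto u/\lambda$.
\item[(iii)] If $f_j\to f$ and $y_j\to y$ locally uniformly, with $y$ continuous, then
$y_j\circ f_j\to y\circ f$ locally uniformly.
\end{enumerate}

\end{document}
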